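\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\begin{document}

\title{Energetics and optical properties of rotating pure Lovelock black holes from the field equations, and an obstruction in six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Physical processes around a rotating pure Gauss-Bonnet (GB) black hole have been studied with a Kerr-like metric that does not solve the field equations. We solve the pure Lovelock vacuum equations in closed form through second order in rotation, for every order $N\ge2$, every dimension $D\ge 2N+2$ and arbitrary spins. A regular horizon is compatible with asymptotic flatness at this order if and only if $D\ge3N+1$. In $6$-dimensional pure GB gravity a regular horizon forces a log-periodic $r^{-1/4}$ tail, which falls off more slowly than the mass term. The orientation-averaged shadow does not depend on this tail. At fixed mass it \emph{grows} with spin for all $N\ge2$, whereas the Kerr-like metric predicts that it shrinks. We also obtain the temperature and the efficiencies of accretion and of the Penrose process.
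\end{abstract}

\section{Introduction}

Lovelock's equations \cite{lovelock} are polynomial in the curvature and of second order in the metric. Pure Lovelock gravity keeps only the term of degree $N$. Its vacuum equation is
\begin{equation}\label{eom}
{\cal E}^p_q\equiv\frac{1}{4^NN!}\,\delta^{p\,c_1\dots c_{2N}}_{q\,d_1\dots d_{2N}}\,
R^{d_1d_2}{}_{c_1c_2}\cdots R^{d_{2N-1}d_{2N}}{}_{c_{2N-1}c_{2N}}=0 ,
\end{equation}
where $N=1$ is Einstein gravity and $N=2$ is pure GB gravity. For $D\ge2N+2$ there is a static black hole with potential $(r_M/r)^\alpha$, where $\alpha=(D-2N-1)/N$ and the mass is proportional to $r_M^{N\alpha}$ \cite{caiohta}.

No exact rotating counterpart is known for $N\ge2$. Dadhich and Ghosh (DG) \cite{dg} proposed the metric
\begin{equation}\label{DG}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2
+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2+r^2\cos^2\theta\,d\Omega^2_{D-4},
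\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-r^2(r_M/r)^\alpha$. It violates (\ref{eom}), but the violation falls off two powers of $r$ faster than the individual terms. Abdujabbarov et al.\ \cite{source} used it for $N=2$, $D=6$. They found a shadow that shrinks with spin, an extremal accretion efficiency of $55.28\%$, and an extremal Penrose efficiency quoted both as $25.8\%$ and as $7.74\%$. Later work on cosmic censorship \cite{wccc}, circular orbits \cite{orbits} and magnetic reconnection \cite{zhou} covers other $N$ and $D$ but rests on the same ansatz.

Actual solutions are scarcer. The term linear in spin is known in all Lovelock theories \cite{kimcai,gray}, and (\ref{DG}) reproduces it. In Einstein-GB gravity, second order terms have been studied with a reduced action in five dimensions \cite{yue}, and Konoplya and Zhidenko \cite{kz} went beyond second order while keeping only the first order in the GB coupling. Pure GB gravity is the opposite limit, of infinite coupling. There are also numerical Lovelock black holes with equal spins \cite{brihaye,neural}.

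In this paper we solve (\ref{eom}) through second order in the spins, the order at which rotation first changes the temperature and the size of the shadow. We use Hartle's slow rotation scheme \cite{hartle}. The linear operators that appear are static limits of those of Takahashi and Soda \cite{ts}, and their homogeneous solutions have been used to compute Love numbers \cite{love1,love2}. To our knowledge the rotational source, the solution and the following consequences are new.
\begin{itemize}
\item For $2N+2\le D\le3N$, which includes the case of \cite{source}, the static hole has no slowly rotating deformation that is both regular and asymptotically flat. For $D\ge3N+1$ we give such a deformation explicitly.
\item For every $N\ge2$ and every $D\ge2N+2$ the mean shadow grows with spin. The metric (\ref{DG}) gives the wrong sign.
\item In $D=6$ the second order accretion efficiency is not fixed by mass and spin. In $D=3N+1$ it is fixed and exceeds the Kerr value.
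\end{itemize}

The metric is derived in Sec.~\ref{metric}. Circular orbits are treated in Sec.~\ref{geo}, the shadow in Sec.~\ref{shadow} and the energetics in Sec.~\ref{energy}. Sec.~\ref{disc} discusses the results and their limits.

\section{Pure Lovelock rotating black hole metric}\label{metric}

\subsection{Ansatz and boundary conditions}

We take $N\ge2$ and $D\ge2N+2$, put the horizon at $r=1$, and write
\begin{gather}
n=D-2,\qquad m=\alpha+2=\frac{n+1}{N},\qquad \nu=n-1-\alpha=(N-1)m,\\
z=r^{-\alpha},\qquad f=1-z,\qquad \psi=z/r^2 .
\end{gather}
A dot means $r\,d/dr$, so $\dot f=\alpha z$ and $\dot\psi=-m\psi$. Setting $\nu=0$ gives Einstein gravity, which we use for checks. The unit sphere $S^n\subset\mathbb R^{n+1}$ has metric $\gamma_{ij}$ and derivative $\nabla_i$.

By a slowly rotating black hole we mean, as usual, a stationary family that passes through the static hole and is smooth in the spin. Its lapse and spatial metric are even in the spin. Its shift is odd in the spin and is a divergence-free vector field on the spheres. Both (\ref{DG}) and the Myers-Perry family are of this kind. We show below that the first order shift must be $-\psi k^i$, with $k$ a Killing vector of $S^n$. We then seek the second order terms in Regge-Wheeler gauge,
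\begin{equation}\label{ansatz}
ds^2=-f(1+2A)dt^2+\frac{1+2B}{f}dr^2+r^2\big[(1+2C)\gamma_{ij}+2H_{ij}\big](dx^i-\psi k^idt)(dx^j-\psi k^jdt).
\end{equation}
Here $k=\sum_Ia_I\partial_{\phi_I}$ and $a^2=\sum_Ia_I^2$. The fields $A,B,C,H_{ij}$ are of order $a^2$, and $H_{ij}$ is transverse and traceless (TT) on $S^n$.

The horizon is \emph{regular} if these fields are smooth at $r=1$ and $A-B$, which fixes the surface gravity, is constant there. The metric is \emph{asymptotically flat} if they are $O(r^{-\tau})$ for some
\begin{equation}\label{af}
\tau>\tau_0\equiv\frac{D-1-2N}{N+1}=\frac{N\alpha}{N+1}.
\end{equation}
This is the decay rate under which the mass of the theory, the Gauss-Bonnet-Chern mass, is defined \cite{gww}. It is weaker than the decay $r^{-\alpha}$ of the static hole.

\subsection{Field equations}

We use an orthonormal frame with $0$ normal to the surfaces of constant $t$, $1$ radial, and $i,j,l$ along the sphere. Angular indices on $k$, $H$ and $\nabla$ refer to an orthonormal frame of the unit sphere. The static curvature is diagonal, with sectional curvatures
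\[
R^{ij}{}_{ij}=\psi,\qquad R^{0i}{}_{0i}=R^{1i}{}_{1i}=-\tfrac12\alpha\psi,\qquad R^{01}{}_{01}=\tfrac12\alpha(\alpha+1)\psi .
\]
For a set of frame directions, let $\sigma_K$ be the sum, over all choices of $K$ disjoint pairs in the set, of the product of their sectional curvatures. If the set has $Q$ angular directions and $I$ of the directions $0,1$, counting the pairings gives
\begin{equation}\label{sigma}
\sigma_K=\frac{\psi^K\,Q!\,[Q+I-Km]_I}{2^KK!\,(Q+I-2K)!},\qquad [x]_0=1,\quad [x]_1=x,\quad [x]_2=x(x-1).
\end{equation}
Let $\rho$ be the change in the frame components of the Riemann tensor. Then
\begin{equation}\label{expand}
{\cal E}^p_q=\tfrac14\,\sigma_{N-1}\,\delta^{pc_1c_2}_{qd_1d_2}\rho^{d_1d_2}{}_{c_1c_2}
+\tfrac1{32}\,\sigma_{N-2}\,\delta^{pc_1\dots c_4}_{qd_1\dots d_4}\rho^{d_1d_2}{}_{c_1c_2}\rho^{d_3d_4}{}_{c_3c_4}+O(\rho^3).
\end{equation}
In each term of the sums, $\sigma$ is evaluated on the directions absent from the Kronecker symbol. We divide (\ref{expand}) by the value of $\sigma_{N-1}$ for $Q=n-1$, $I=0$. This turns $\sigma_{N-1}$ into weights $w_I$ and $\sigma_{N-2}$ into weights $v_I$:
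\begin{equation}
w_0=1,\quad w_1=\frac{\alpha}{n-1},\quad w_2=\frac{\alpha-1}{n-2}\,w_1,\quad
v_0=\frac{2(N-1)}{(n-1)(n-2)\psi},\quad v_1=\frac{2\alpha}{n-3}\,v_0 .
\end{equation}
Define $P_{ij}=\rho^{0i}{}_{0j}$, $\Pi_{ij}=\rho^{1i}{}_{1j}$ and $Z_{ij}=\rho^{il}{}_{jl}$. The components of the linear term that we need at second order are
\begin{equation}\label{lin}
\begin{aligned}
{\cal L}^0_0&=\Pi_{ii}+\tfrac12w_1Z_{ii}, &{\cal L}^1_i&=-\rho^{10}{}_{i0}-w_1\rho^{1j}{}_{ij},\\
{\cal L}^1_1&=P_{ii}+\tfrac12w_1Z_{ii},\qquad &{\cal L}_{\langle ij\rangle}&=-w_1(P+\Pi)_{\langle ij\rangle}-w_2Z_{\langle ij\rangle},
\end{aligned}
\end{equation}
where $\langle ij\rangle$ denotes the traceless part.

\paragraph{First order.}
Let $K_{pq}$ be the extrinsic curvature of the time slices and $D_p$ their covariant derivative. The only first order curvature is the Codazzi tensor ${\cal C}_{pqc}=D_pK_{qc}-D_qK_{pc}$, and the only nontrivial equation is ${\cal C}_{1j1}+w_1{\cal C}_{iji}=0$. Take a shift $-\omega(r)V^i$, with $V$ a vector harmonic of order $\ell$. Then $K_{1i}=\frac12\dot\omega V_i$ and $K_{ij}=\omega f^{-1/2}\nabla_{(i}V_{j)}$, and the equation reads
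\[
f(\ddot\omega+m\dot\omega)=w_1(\ell-1)(\ell+n)\,\omega .
\]
For $\ell\ge2$ a regular solution vanishes at $r=1$. If it also decays, it is zero by the maximum principle. For $\ell=1$ the decaying solution is $\omega=\psi$, in agreement with \cite{kimcai,gray}.

Hence the only nonzero component of $K$ is $K_{1i}=uk_i$, with $u=-m\psi/2$. Writing $F_{ij}=\nabla_ik_j$, we have
\begin{equation}\label{cod}
{\cal C}_{1i1}=-\frac{\alpha\sqrt f\,u}{r}k_i,\qquad
{\cal C}_{ij1}=-2\,{\cal C}_{1ij}=\frac{2u}{r}F_{ij},\qquad
{\cal C}_{ijl}=\frac{\sqrt f\,u}{r}(\delta_{il}k_j-\delta_{jl}k_i).
\end{equation}

\paragraph{Second order source.}
Rotation enters the second order equations in two ways. First, the Gauss and Ricci equations give
\begin{equation}\label{KK}
\rho^{01}{}_{01}=3u^2|k|^2,\qquad P_{ij}=\Pi_{ij}=-u^2k_ik_j ,
\end{equation}
which go into the linear term of (\ref{expand}).

Second, (\ref{cod}) goes into the quadratic term, which contributes to spatial components only. For a spatial subspace $W$ put
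\[
{\cal S}[W]=\tfrac14\,\delta^{c_1c_2c_3}_{d_1d_2d_3}\,{\cal C}_{d_1d_2c_1}{\cal C}_{c_2c_3d_3}
=\tfrac12\,{\cal C}_{pqc}{\cal C}_{pqc}-t_qt_q,\qquad t_q={\cal C}_{pqp},
\]
with all indices restricted to $W$. Let $TS$ be the tangent space of the sphere. The $11$ component of the quadratic term is $-v_0{\cal S}[TS]$. For a unit vector $e\in TS$, the $ee$ component is
\[
-v_0\big({\cal S}[e^\perp]-{\cal S}[e^\perp\cap TS]\big)-v_1{\cal S}[e^\perp\cap TS].
\]
With $k_\perp$ and $F_\perp$ the projections orthogonal to $e$, Eq.~(\ref{cod}) gives
\begin{align*}
r^2{\cal S}[TS]&=-(n-1)(n-2)fu^2|k|^2,\\
r^2{\cal S}[e^\perp\cap TS]&=-(n-2)(n-3)fu^2|k_\perp|^2,\\
r^2\big({\cal S}[e^\perp]-{\cal S}[e^\perp\cap TS]\big)&=3u^2|F_\perp|^2+2\alpha(n-2)fu^2|k_\perp|^2 .
\end{align*}
The $|k_\perp|^2$ terms cancel in the $ee$ component. The $1i$ component is
\[
-v_0\big[t_j({\cal C}_{1ji}+{\cal C}_{ij1})-{\cal C}_{1pq}{\cal C}_{ipq}-\tfrac12{\cal C}_{pq1}{\cal C}_{pqi}\big]
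=-3(n-2)\,v_0\sqrt f\,u^2F_{ij}k_j/r^2 .
\]
Adding the contribution of (\ref{KK}), we obtain the full source
\begin{equation}\label{src}
\begin{aligned}
r^2S^0_0&=-\tfrac14m^2z\psi|k|^2,\qquad r^2S^1_1=-\tfrac14m\psi\,(mz-2\nu f)|k|^2,\\
r^2S^1_i&=-\frac{3m\nu\psi\sqrt f}{4(n-1)}\,\nabla_i|k|^2,\\
r^2S_{ij}&=\frac{m^2z\psi}{4}\big[(3-2w_1)|k|^2\delta_{ij}+2w_1k_ik_j\big]
-\frac{3m\nu\psi\,(|F|^2\delta_{ij}-2F_{il}F_{jl})}{2(n-1)(n-2)} .
\end{aligned}
\end{equation}
As a check, $\psi^{N-1}S^p_q$ is conserved on the static background, as the Bianchi identity requires.

The second order equations are ${\cal L}+S=0$, with (\ref{lin}) evaluated on the linearized curvature of $A,B,C,H_{ij}$:
\begin{equation}\label{curv}
\begin{aligned}
r^2P_{ij}&=-\nabla_i\nabla_jA-\big[f\dot A+\alpha z(\tfrac12\dot C-B)\big]\delta_{ij}-\tfrac12\alpha z\dot H_{ij},\\
r^2\Pi_{ij}&=-\nabla_i\nabla_jB-\big[f(\ddot C+\dot C-\dot B)+\alpha z(\tfrac12\dot C-B)\big]\delta_{ij}
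-f\ddot H_{ij}-(f+\tfrac12\alpha z)\dot H_{ij},\\
r^2Z_{ij}&=-(n-2)\nabla_i\nabla_jC-\big[\nabla^2C+2(n-1)(C+f\dot C-fB)\big]\delta_{ij}\\
&\qquad+(2-\nabla^2)H_{ij}-(n-2)f\dot H_{ij},\\
r^2\rho^{10}{}_{i0}&=-\sqrt f\,\nabla_i\Big[\dot A-A+\frac{\alpha z}{2f}(A-B)\Big],\qquad
r^2\rho^{1j}{}_{ij}=-(n-1)\sqrt f\,\nabla_i(\dot C-B).
\end{aligned}
\end{equation}

\paragraph{Harmonics.}
At $x\in S^n$ write $k={\sf a}x$, with $\sf a$ an antisymmetric matrix, and put ${\sf b}={\sf a}^T{\sf a}$. Then $F_{il}F_{jl}={\sf b}_{ij}-k_ik_j$ and $\nabla_i\nabla_j|k|^2=2{\sf b}_{ij}-2|k|^2\delta_{ij}$. It follows that
\begin{gather}
|k|^2=s+Y,\qquad s=\frac{2a^2}{n+1},\qquad \nabla^2Y=-2(n+1)Y,\\
k_{\langle i}k_{j\rangle}=\frac{\nabla_{\langle i}\nabla_{j\rangle}Y}{2(n-1)}+{\cal T}_{ij},\qquad
(FF^T)_{\langle ij\rangle}=\frac{(n-2)\nabla_{\langle i}\nabla_{j\rangle}Y}{2(n-1)}-{\cal T}_{ij}.
\end{gather}
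Here $\cal T$ is a TT harmonic with $\ell=2$, so that $\nabla^2{\cal T}=-2n{\cal T}$. For a unit tangent vector $e$,
\begin{equation}\label{T}
{\cal T}(e,e)=(e\cdot{\sf a}x)^2-\frac{e\cdot{\sf b}e+x\cdot{\sf b}x}{n-1}+\frac{2a^2}{n(n-1)} .
\end{equation}
Since $n\ge4$, this is positive when $x$ and $e$ span a plane of rotation. So ${\cal T}\ne0$ for every nonzero spin. We put
\[
A=sA_0+YA_2,\qquad B=sB_0+YB_2,\qquad C=YC_2,\qquad H_{ij}=h\,{\cal T}_{ij},
\]
where the monopole of $C$ has been removed by the choice of $r$.

\subsection{Solution}

The solution can be written in terms of one function $G$, defined by
\begin{equation}\label{G}
{\cal D}_\lambda G\equiv f\ddot G+\alpha\dot G-\lambda G=(2m-\lambda)\psi .
\end{equation}
It is needed at two values of $\lambda$, where we call it $G_T$ and $G_S$:
\begin{equation}\label{lambdas}
\lambda_T=\frac{2(n+1)(\alpha-1)}{n-2}=2m-\frac{6\nu}{n-2},\qquad
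\lambda_S=\frac{2(n+1)(\alpha+1)}{n}=2m-\frac{2\nu}{n}.
\end{equation}

\paragraph{Tensor part.}
The TT part of the $ij$ equation is
\begin{equation}\label{teq}
{\cal D}_{\lambda_T}h=-\frac{m^2}{2}z\psi+\frac{3m\nu}{\alpha(n-2)}\psi .
\end{equation}
Since ${\cal D}_\lambda\psi=(2m-\lambda)\psi-m^2z\psi$, its general solution is
\begin{equation}\label{h}
h=\tfrac12\psi+G_T/\alpha .
\end{equation}
At this order the angular part of (\ref{DG}) is that of flat space in spheroidal coordinates plus $zk_ik_j$. So the DG metric has $h=\psi/2$, which solves (\ref{teq}) only in Einstein gravity.

\paragraph{Monopole.}
The $00$ equation and its difference from the $11$ equation are
\[
(fB_0)^{\textstyle\cdot}+\alpha fB_0=\frac{m^2z\psi}{4n},\qquad \dot A_0+\dot B_0=\frac{m\nu\psi}{2n}.
\]
The angular equation follows from these by the Bianchi identity. The regular decaying solution is
\begin{equation}\label{mono}
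B_0=\frac{mz(1-\psi)}{4nf},\qquad A_0=-B_0-\frac{\nu\psi}{2n}.
\end{equation}
The coefficient of $z$ in the monopole of $g^{rr}$ gives the mass radius,
\begin{equation}\label{mass}
r_M^\alpha=1+\frac{a^2}{nN}.
\end{equation}

\paragraph{Scalar quadrupole.}
With $\Lambda=2(n+1)$, the $11$, $1i$ and traceless $ij$ equations are
\begin{gather}
\Lambda A_2-n\big[f\dot A_2+\alpha z(\tfrac12\dot C_2-B_2)\big]+\alpha(\Lambda-n)C_2-n\alpha f(\dot C_2-B_2)=\frac{m\psi}{4}(mz-2\nu f),\label{s1}\\
\dot A_2-A_2+\frac{\alpha z}{2f}(A_2-B_2)+\alpha(\dot C_2-B_2)=\frac{3m\nu\psi}{4(n-1)},\label{s2}\\
A_2+B_2+(\alpha-1)C_2=-\Theta,\qquad \Theta\equiv\frac{m\psi(\alpha mz+6\nu)}{4\alpha(n-1)} .\label{s3}
\end{gather}
These suffice. The angular Bianchi identity gives the trace of the $ij$ equation, and the radial one then gives the $00$ equation, because $\dot f\neq0$.

Eliminate $B_2$ by (\ref{s3}) and put $A_2+\alpha C_2=z\varphi/f$. Equation (\ref{s2}) becomes
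\begin{equation}\label{Cphi}
\tfrac12\alpha(\alpha+1)C_2=\dot\varphi-\varphi+\frac{m\,[6\nu+\alpha mz(2-z)]}{8(n-1)r^2}.
\end{equation}
The sum of (\ref{s1}) and $nf$ times (\ref{s2}) is
\[
(\Lambda-nf)\frac{z\varphi}{f}-\frac{n\alpha z}{2}\big[\dot C_2+(\alpha+1)C_2+\Theta\big]=\frac{m\psi}{4}\Big[mz+\frac{(n+2)\nu f}{n-1}\Big].
\]
Inserting (\ref{Cphi}) leaves one equation,
\begin{equation}\label{phi}
\ddot\varphi+\alpha\dot\varphi-\frac{\lambda_S}{f}\varphi=-\frac{m}{4(n-1)r^2}\Big[\nu(\lambda_S+2\alpha-4)+\nu\Big(2\alpha+2-\frac\alpha n\Big)z+\alpha(\alpha+1)mz^2\Big].
\end{equation}
Differentiating (\ref{G}) shows that the operator on the left sends $f\dot G_S$ to $-2m\nu\psi/n$. Comparing powers of $z$ then shows that (\ref{phi}) is solved by
\[
\varphi=\frac{f}{4(n-1)}\Big[\frac{m(2\nu+\alpha z)}{2r^2}-n\dot G_S\Big].
\]
The metric functions are therefore
\begin{equation}\label{quad}
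\begin{aligned}
(n-1)A_2&=-\Big[\frac{\alpha m(2+z)}{8}+\frac{\nu(\alpha+6)}{4}\Big]\psi+(n+1)G_S-\frac n4(2-z)\dot G_S,\\
(n-1)C_2&=\Big[\frac{m(1+z)}{4}+\frac{\nu(\alpha+4)}{2\alpha}\Big]\psi-\frac{n+1}{\alpha}G_S+\frac{n}{2\alpha}f\dot G_S,
\end{aligned}
\end{equation}
with $B_2$ given by (\ref{s3}). If $G_S$ is smooth at $r=1$, then (\ref{s2}) forces $A_2=B_2$ there, so the surface gravity is constant. For $N=1$, $D=4$ and $G_S=0$, Eq.~(\ref{quad}) is the Hartle-Thorne form of the Kerr metric \cite{hartle}.

\paragraph{The function $G$.}
Put $y=r^\alpha$, $\beta=2/\alpha$ and $j(j+1)=\lambda/\alpha^2$ with ${\rm Re}\,j\ge-\frac12$. From now on a prime on $G$ means $d/dy$. Equation (\ref{G}) is an inhomogeneous Legendre equation,
\begin{equation}\label{leg}
\big[y(y-1)G'\big]'-j(j+1)G=\big[\beta(\beta+1)-j(j+1)\big]y^{-\beta-1}.
\end{equation}
Its left side sends $y^{-p}$ to $[p(p-1)-j(j+1)]y^{-p}-p^2y^{-p-1}$. So one solution for $y>1$ is
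\begin{equation}
\widetilde G=\sum_{l\ge0}\frac{[(\beta+1)_l]^2}{(\beta+1-j)_l\,(\beta+2+j)_l}\;y^{-\beta-1-l},
\end{equation}
where $(x)_l$ is the rising factorial. By Stirling's formula the coefficients are $\Gamma_j/l+O(l^{-2})$, with
\begin{equation}\label{Gamma}
\Gamma_j=\frac{\Gamma(\beta+1-j)\,\Gamma(\beta+2+j)}{\Gamma(\beta+1)^2}.
\end{equation}
This number is strictly positive. Indeed $\lambda<2m$ by (\ref{lambdas}), so a real $j$ satisfies $j<\beta$, while for complex $j$ the two factors in the numerator are conjugate. Thus $\widetilde G=-\Gamma_j\ln(y-1)+O(1)$ diverges at the horizon.

The homogeneous solutions are $P_j(2y-1)$, which equals $1$ at the horizon, and $Q_j(2y-1)=-\frac12\ln(y-1)+O(1)$. The solutions bounded at the horizon are therefore exactly
\begin{equation}\label{Gsol}
G=\widetilde G-2\Gamma_j\,{\rm Re}\,Q_j(2y-1)+c\,P_j(2y-1),\qquad c\in\mathbb R .
\end{equation}
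They are analytic at $y=1$, since the source is analytic and both Frobenius exponents there are zero. When $\lambda\ge0$ we have $j\ge0$, and decay at infinity requires $c=0$. Then $G=O(y^{-j-1})$. This always applies to $G_S$.

\subsection{Regular horizon versus asymptotic flatness}\label{dich}

The sign of $\lambda_T$ is the sign of $\alpha-1=(D-3N-1)/N$. There are two cases.

\paragraph{$D\ge3N+1$.}
Here $\lambda_T\ge0$, so $c=0$ in $G_T$ also. All fields are then regular and $O(r^{-\alpha})$. At $D=3N+1$ we have $j=0$, and $G_T$ is elementary:
\begin{equation}\label{GT1}
G_T=-\frac3r-\frac{3}{2r^2}.
\end{equation}

No unsourced multipole with $\ell\ge2$ can be added. A regular tensor mode is a $P_j$ with $j\ge0$, which does not decay. A scalar mode obeys the homogeneous form of (\ref{phi}), with $\lambda_S$ replaced by $(\alpha+1)\ell(\ell+n-1)/n>\alpha+1$, and has $\varphi=0$ at the horizon. A growing $\varphi$ grows faster than $r$, and then $C$ grows by (\ref{Cphi}). A decaying $\varphi$ vanishes by the maximum principle. We have shown the following.

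\medskip\noindent
\emph{For $D\ge3N+1$ and arbitrary spins, Eqs.~(\ref{h}), (\ref{mono}), (\ref{s3}), (\ref{quad}) and (\ref{Gsol}) with $c=0$ give a regular, asymptotically flat solution of (\ref{eom}) through second order. It is the only such solution of the form (\ref{ansatz}) with no monopole in $C$ and no dipole.}

\paragraph{$2N+2\le D\le3N$.}
Now $1-\alpha\ge1/N$, so
\[
-\lambda_T>\frac2N>\frac{N\alpha^2}{(N+1)^2}=\tau_0(\alpha-\tau_0).
\]
At large $r$ the homogeneous solutions of (\ref{teq}) behave as $r^{-p}$, with $p(\alpha-p)=-\lambda_T$ and a logarithm in the case of a double root. Since $\tau_0>\alpha/2$, the inequality implies $p<\tau_0$ for real roots. Complex roots have ${\rm Re}\,p=\alpha/2<\tau_0$. So no nonzero homogeneous solution satisfies (\ref{af}). Asymptotic flatness therefore forces $G_T=\widetilde G$, and this diverges at the horizon.

This argument does not rely on the gauge (\ref{ansatz}). The TT part of any stationary second order perturbation is unchanged by second order coordinate transformations. By spherical symmetry, its component along $\cal T$ decouples from all others and obeys (\ref{teq}). Hence:

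\medskip\noindent
\emph{For $2N+2\le D\le3N$, and in particular for pure GB gravity in six dimensions, there is no slowly rotating black hole with nonzero spin whose second order metric is both bounded at the horizon and asymptotically flat.}
\medskip

If we keep the horizon regular, the solution (\ref{Gsol}) remains, with $c$ a free parameter. Its tail can be given explicitly. For $D=2N+2$ we have $j=-\frac12+i\varkappa$, with $\varkappa^2=N(2N+1)-\frac14$. We use the standard relations \cite{dlmf}
\[
P_j=-\frac2\pi\coth(\pi\varkappa)\,{\rm Im}\,Q_j,\qquad
Q_j(2y-1)\sim\frac{\sqrt\pi\,\Gamma(j+1)}{\Gamma(j+\frac32)}\,(4y)^{-j-1}.
\]
They give, for some phase $\delta$,
\begin{equation}
G_T\simeq{\cal A}\,y^{-1/2}\cos(\varkappa\ln y+\delta),\qquad
{\cal A}^2=\frac{\pi\tanh\pi\varkappa}{\varkappa}\Big[\Gamma_j^2+\frac{c^2}{\pi^2}\coth^2\pi\varkappa\Big].
\end{equation}
In six dimensions $\varkappa=\sqrt{39}/2$ and $\Gamma_j=2200\pi/\cosh\pi\varkappa\approx0.76$. For a single spin, (\ref{T}) gives ${\cal T}_{\phi\phi}=a^2(n-2)/n$ on the equator. There
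\begin{equation}\label{tail}
\frac{g_{\phi\phi}}{r^2}-1\simeq\frac{2{\cal A}\,a^2}{r^{1/4}}\cos\Big(\frac{\sqrt{39}}{4}\ln r+\delta\Big),\qquad 2{\cal A}>1.5\quad\hbox{for every }c .
\end{equation}
By (\ref{curv}) the tail carries curvature of order $a^2r^{-9/4}$, against $r^{-5/2}$ for the static hole. The expansion is thus ordered only for $r\ll a^{-8}$. For small spin this range contains the orbits studied below and a wide far zone for observers. Our results for $D\le3N$ refer to such a region, with the mass defined by (\ref{mass}).

\section{Geodesics and circular orbits}\label{geo}

From here on we compare black holes of equal mass and set $r_M=1$. This absorbs the term $mz/(4nf)$ of (\ref{mono}) into $f$ and leaves
\begin{equation}\label{A0}
A_0=\frac{mz\psi}{4nf}-\frac{\nu\psi}{2n}.
\end{equation}

\subsection{Null circular orbits}

Let a photon have energy $E$ and angular momenta $p_i$, and put $L^2=\gamma^{ij}p_ip_j$. Its Hamilton-Jacobi equation is
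\begin{equation}
\frac{(1-2A)(E-\psi\,k^ip_i)^2}{f}=f(1-2B)p_r^2+\frac{(1-2C)L^2-2H^{ij}p_ip_j}{r^2}.
\end{equation}
For the moment we drop the terms in $Y$ and $\cal T$, and we return to them in Sec.~\ref{shadow}. Then $L$ and $\mu=k^ip_i/L$ are conserved. The critical impact parameter $b=L/E$ is given by
\[
1/b=\max_r\big[v\,(1+sA_0)+\mu\psi\big],\qquad v=\sqrt f/r .
\]
The static maximum lies at $z=2/m$, $f=\alpha/m$. There $\ddot v=-mv$ and $v=1/b_0$, with $b_0^2=(m/\alpha)(m/2)^{2/\alpha}$. Expanding about this point, and writing $\varpi=\psi/v=2/(\alpha b_0)$, we find
\begin{equation}\label{b}
\frac{b_0}{b}=1+\varpi\mu+\tfrac12m\varpi^2\mu^2+sA_0,\qquad A_0=\frac{(m-\alpha\nu)\varpi^2}{4n}.
\end{equation}

\subsection{Timelike circular orbits}

Take a single spin and consider its equatorial plane, where $Y=a^2(n-1)/(n+1)$. Circular orbits depend only on the lapse and shift as functions of $R=\sqrt{g_{\phi\phi}}$. The shift is $-a\psi(R)+O(a^3)$. The squared lapse is
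\[
f(R)+2fA-\alpha z(C+H_{\phi\phi})=f(R)+a^2\psi\big[z-\tfrac12\alpha(1+z)\big]+a^2U,
\]
where (\ref{h}), (\ref{quad}) and (\ref{A0}) give
\begin{equation}\label{U}
U=-\frac{\nu(3n+2)}{n(n+1)}\psi+(2-z)G_S-\frac{n}{n+1}f\dot G_S-\frac{n-2}{n}\,zG_T .
\end{equation}
The metric (\ref{DG}) has $R^2=r^2+a^2(1+z)$ and squared lapse $\Delta/R^2$. This gives the same expression without $U$. So $U$ is the whole second order error of the DG metric for these orbits.

An innermost stable circular orbit (ISCO) of the static hole exists for $\alpha<2$. It lies at $z_I=(2-\alpha)/(2+\alpha)$ and has specific energy $E_0$, with $E_0^2=1-z_I^2=8\alpha/m^2$.

We first find the ISCO energy of the DG metric. With $X=L-aE$, the squared radial velocity is
\[
E^2-1+z-\frac{X^2+2aEX+a^2}{r^2}+\frac{zX^2}{r^2}.
\]
A triple zero requires $X^2=z_Ir^2$, $E^2=1-z_Iz$ and $z=z_I+2aE\sqrt{z_I}/r+a^2/r^2$, where $a>0$ for co-rotation. Iterating in $\epsilon=az_I^{1/\alpha}$ gives
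\begin{equation}\label{EDG}
E_{\rm DG}=E_0-z_I^{3/2}\epsilon-\frac{\alpha+4}{2\alpha}\,z_IE_0\,\epsilon^2+O(a^3).
\end{equation}

The effect of $U$ can be computed on the static orbit. There $E^2=V\equiv(f+a^2U)(1+L^2/R^2)$, with $V_R=V_{RR}=0$ and $L^2/R^2=z_I$. Varying these conditions gives
\[
\delta(E^2)=\delta V-\frac{V_{L^2}}{V_{RL^2}}\,\delta V_R=\frac{8a^2}{m^2}(\alpha U+\dot U)=a^2E_0^2\,\frac{d(yU)}{dy}.
\]
We remove $G_S''$ by (\ref{leg}) and obtain
\begin{equation}\label{EISCO}
E_{\rm ISCO}=E_{\rm DG}+\tfrac12a^2E_0\,\Xi+O(a^3),\qquad
\Xi=\Big[\frac{4\nu\psi}{\alpha n}+(2y-1)G_S'-\beta G_S-\frac{n-2}{n}G_T'\Big]_{y=1/z_I}.
\end{equation}

\section{Black hole shadow}\label{shadow}

A distant observer in the direction $x\in S^n$ has an $n$-dimensional screen. Along a unit vector $e$ of the screen, the shadow extends to the critical impact parameter $b(x,e)$. Its volume is that of the unit ball times the mean of $b^n$ over $e$. We define the mean shadow radius by
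\begin{equation}
\bar R_s^{\,n}=\langle b^n\rangle ,
\end{equation}
averaging over both $x$ and $e$. The ball of radius $\bar R_s$ has the volume of the capture cross section for isotropic radiation.

The terms in $Y$ and $\cal T$ do not affect $\bar R_s$ at order $a^2$. They enter linearly at this order, and the average is rotationally invariant. An invariant linear functional vanishes on every nontrivial irreducible representation of $SO(n+1)$. For the same reason $\bar R_s$ is independent of $c$, and of any other tensor mode of order $a^2$ that may be added when $D\le3N$.

We can therefore average (\ref{b}), using $\langle\mu\rangle=0$ and $\langle\mu^2\rangle=s/n$. This gives $\bar R_s/b_0=1+\nu\varpi^2s/(2n)-sA_0$, that is,
\begin{equation}\label{Rs}
\frac{\bar R_s}{b_0}=1+\frac{2(\nu-1)}{Nn\alpha^2}\,\frac{a^2}{b_0^2}.
\end{equation}
For $\nu=0$ the shadow shrinks, and for Kerr (\ref{Rs}) reads $1-a^2/(27M^2)$. For $N\ge2$, however, $\nu=(N-1)m>2$.

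\medskip\noindent
\emph{At fixed mass, slow rotation enlarges the mean shadow of a pure Lovelock black hole for every $N\ge2$, every $D\ge2N+2$ and every choice of spins.}
\medskip

We now compare with (\ref{DG}). Its squared lapse is $f+a^2\psi(\cos^2\theta+z\sin^2\theta)$. The area element of its spheres carries the factor $1+a^2(1+\cos^2\theta+z\sin^2\theta)/(2r^2)$. We average with $\langle a^2\sin^2\theta\rangle=s$ and pass to the area radius. The resulting $A_0$ exceeds (\ref{A0}) by $\nu(n+2)\psi/(4nf)$. This replaces $\nu-1$ in (\ref{Rs}) by $-1-n\nu/2$, which is always negative. In six dimensions $b_0^2=3125/256$, and
\begin{equation}\label{R6}
\bar R_s=b_0+\frac{3a^2}{2b_0}\quad\hbox{(field equations)},\qquad
\bar R_s=b_0-\frac{6a^2}{b_0}\quad\hbox{(DG metric)}.
\end{equation}

A particular section of the shadow need not grow, and it does depend on the quadrupoles. For a single spin, both equatorial impact parameters differ from their DG values by $-a^2b_0\,mU/(2\alpha)$, with $U$ taken at $z=2/m$.

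\section{Energetics}\label{energy}

\subsection{Temperature and energy emission}

The Hawking temperature is $\alpha(1+A-B)/(4\pi r_h)$, evaluated on the horizon $r=r_h$. Equation (\ref{mono}) gives $A-B=-a^2(N\alpha+2)/(nN\alpha)$ there. Using (\ref{mass}) to pass to $r_M=1$,
\begin{equation}\label{TH}
T_H=\frac{\alpha}{4\pi}\Big[1-\frac{N\alpha+1}{nN\alpha}\,a^2\Big].
\end{equation}

The first law provides a check. At first order $\Omega_I=a_I/r_h^2$ and $J_I=2Ma_I/n$, and the entropy is proportional to $r_h^{N\alpha+1}$. By (\ref{mass}), the mass exceeds that of the static hole of equal entropy by $\frac12\sum_I\Omega_IJ_I$. At fixed $J_I$ this excess scales as $r_h^{-N\alpha-2}$, and differentiating the mass with respect to the entropy reproduces (\ref{TH}).

In six dimensions $8\pi T_H=1-a^2/2$, while the temperature used in \cite{source} expands as $8\pi T_H=1-2a^2$. The DG metric overstates the rotational cooling by a factor of four. In the geometric optics estimate the emitted power is proportional to $\bar R_s^{\,4}T_H^6$. It changes by the factor $1-2.51a^2$, against $1-13.97a^2$ for the DG metric.

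\subsection{Efficiency of accretion}

Matter that spirals in from a distant orbit to the ISCO releases the fraction $\eta=1-E_{\rm ISCO}$ of its rest energy. Equations (\ref{EDG}) and (\ref{EISCO}) give $\eta$ whenever $\alpha<2$.

In six dimensions $z_I=3/5$ and $E_0=4/5$, so
\begin{equation}\label{eta6}
\eta=\frac15+\Big(\frac35\Big)^{7/2}a+\Big(\frac{4374}{15625}-\frac25\,\Xi\Big)a^2+O(a^3).
\end{equation}
The parameter $c$ enters $\Xi$ through the derivative of $P_j$ at the argument $7/3$. This derivative is not zero. To see this, note that $w=(\sinh\xi)^{1/2}\,\partial_\xi P_j(\cosh\xi)$ obeys
\[
w_{\xi\xi}+\Big(\frac{39}{4}-\frac{3}{4\sinh^2\xi}\Big)w=0,\qquad\hbox{and}\qquad \frac1{\xi^2}-\frac13<\frac{1}{\sinh^2\xi}<\frac1{\xi^2}.
\]
Sturm comparison with $\sqrt\xi\,J_1(\sqrt{39}\,\xi/2)$ and $\sqrt\xi\,J_1(\sqrt{10}\,\xi)$ puts the first positive zero of $w$ below $1.23$ and the second above $2.2$. The point $\cosh\xi=7/3$ has $\xi\approx1.49$ and lies between them. \emph{In six dimensions, therefore, mass, spin and horizon regularity do not determine the $a^2$ term of the efficiency.}

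In $D=3N+1$ we have $\alpha=1$ and $\nu=n-2$. The static potential is then that of Schwarzschild \cite{cd}, and the equatorial plane of (\ref{DG}) is exactly that of Kerr. The true solution differs from Kerr with a definite sign. By (\ref{leg}), the function $\zeta=y(y-1)G_S'$ vanishes at $y=1$ and at infinity and obeys
\[
\zeta''-\frac{\lambda_S\,\zeta}{y(y-1)}=-\frac{6\nu}{n}\,y^{-4},\qquad\lambda_S>4 .
\]
On $\bar\zeta=(3\nu/4n)(y-1)y^{-2}$ the left side equals $(3\nu/4n)[(2-\lambda_S)y-6]y^{-4}$, which is at most $-(6\nu/n)y^{-4}$. The maximum principle gives $0\le\zeta\le\bar\zeta$, and hence
\begin{equation}\label{bounds}
0\le G_S'\le\frac{3\nu}{4n}\,y^{-3},\qquad 0\le-G_S\le\frac{3\nu}{8n}\,y^{-2}.
\end{equation}
The ISCO is at $y=3$, where (\ref{GT1}) gives $G_T'=4/9$. Therefore
\[
\Xi\le\frac{\nu}{27n}\Big(4+\frac{15}{4}+\frac94-12\Big)=-\frac{2\nu}{27n}.
\]
At equal $a/r_M$ we conclude that
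\begin{equation}
\eta\ \ge\ \eta_{\rm Kerr}+\frac{2\sqrt2}{81}\,\frac{D-4}{D-2}\,a^2+O(a^3)\qquad(D=3N+1).
\end{equation}

\subsection{Penrose process}

Consider a particle that falls from rest at infinity and splits at the horizon, in the equatorial plane of a singly rotating hole. The standard maximal efficiency is $\eta_P=\frac12(\sqrt{1+g_{tt}}-1)$ \cite{chandra,source}. For the extremal DG metric in six dimensions, $r_+=9/16$ and $g_{tt}=1/3$. Of the two figures in \cite{source}, the one that belongs to that metric is thus $1/\sqrt3-1/2\approx7.74\%$.

On a horizon with angular velocity $\Omega$ and equatorial radius $R_e$ one has $g_{tt}=\Omega^2R_e^2$. The zero of the lapse in Sec.~\ref{geo} gives $R_e=1+a^2[1-(1+U(1))/\alpha]$, and $\Omega=a+O(a^3)$. In terms of $\Omega$, the second order metric therefore fixes the efficiency through fourth order:
\begin{equation}\label{pen}
\eta_P=\frac{\Omega^2}{4}+\Big[\frac7{16}-\frac{1+U(1)}{2\alpha}\Big]\Omega^4+O(\Omega^6),
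\end{equation}
where
\[
U(1)=-\frac{\nu(3n+2)}{n(n+1)}+G_S(1)-\frac{n-2}{n}\,G_T(1).
\]

In six dimensions the coefficient of $\Omega^4$ is $\frac{19}{16}-G_S(1)+\frac12G_T(1)$, in place of the DG value $-\frac9{16}$. It contains the term $c/2$. The Penrose efficiency thus measures $c$, which in turn fixes (\ref{eta6}) within the family (\ref{Gsol}).

In $D=3N+1$ we have $G_T(1)=-9/2$, and (\ref{bounds}) gives $U(1)>9\nu/(8n)$. At equal $\Omega r_M$, the coefficient of $\Omega^4$ is then below the Kerr value by more than $9(D-4)/[16(D-2)]$.

\section{Discussion}\label{disc}

The DG metric has been trusted because its violation of the field equations falls off quickly. Our solution shows why this is not enough. The violation acts as the source in (\ref{G}). A source that falls off quickly still excites a homogeneous mode once the horizon is required to be regular, and the amplitude $\Gamma_j$ never vanishes. For $D\ge3N+1$ the excited mode is compatible with asymptotic flatness. For $D\le3N$ both tensor modes decay too slowly.

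The dividing dimension is the known threshold for linear stability of the static hole \cite{gd,grd}, because the same weight $w_2$ changes sign in both problems. Instability alone does not exclude a stationary solution. The obstruction also needs the rotational source and the fact that $\Gamma_j\neq0$.

Dadhich and Ghosh \cite{dg} left open whether an exact analogue of Kerr exists in $D=2N+2$. For $N\ge2$ the answer is no, if the analogue is to be asymptotically flat and to have a smooth slow rotation limit in the sense of Sec.~\ref{metric}. The extremal efficiencies of \cite{source} should accordingly be read as properties of the ansatz (\ref{DG}). In six dimensions the field equations do fix the mean shadow (\ref{R6}) and the temperature (\ref{TH}), and both differ from the DG values at the first order at which spin affects them.

Our analysis stops at second order in the spins. For $D\ge3N+1$ we have not proved that the series converges, and we give no extremal values. For $D\le3N$ we have not excluded rotating solutions that are not smoothly connected to the static hole. Nor have we determined what becomes of the tail (\ref{tail}) at $r\gtrsim a^{-8}$, where the problem is nonlinear.

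\end{document}
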